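\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cc}{\mathbf c}
\newcommand{\JJ}{\mathbf J}
\newcommand{\Wa}{W_{\mathrm a}}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
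\title[Counting left cells by a trace]{Counting left cells in the second lowest two-sided cell by a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shi conjectured, and Xie and Zhou recently proved, that the second lowest two-sided cell of an affine Weyl group consists of $|W_0|/2$ left cells, where $W_0$ is the finite Weyl group. We give a short proof, free of case distinctions, which uses nothing more recent than Lusztig's correspondence between cells and nilpotent orbits. The number of left cells is the value at $1$ of the canonical trace on the asymptotic ring of the cell. We compute it from two facts: every simple module of this ring has dimension $|W_0|/2$, and the idempotent of the canonical left cell has rank one on each. As a complement, we recover the description of the asymptotic ring as a based matrix ring, without using central extensions.
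\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $G$ is a complex algebraic group which is simple and simply connected, and $\g$ is its Lie algebra. Fix a maximal torus $T$ and a system of simple roots. Denote the Weyl group by $W_0$, and the root and weight lattices by $Q\subset P$. We consider the affine Weyl group $\Wa=W_0\ltimes Q$ and its extension $W=W_0\ltimes P$.

Kazhdan and Lusztig \cite{KL79} partitioned these groups into left, right and two-sided cells. Lusztig \cite{Lus89} attached a two-sided cell $\cc_e$ to each nilpotent element $e\in\g$, and showed that this gives a bijection between nilpotent orbits and two-sided cells. The bijection respects the natural orders \cite{Bez09}. The zero orbit gives the lowest cell, which has $|W_0|$ left cells \cite{Shi88}. The minimal nonzero orbit, which consists of the conjugates of a long root vector, gives the \emph{second lowest two-sided cell}.

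Shi showed that the second lowest cell has at most $|W_0|/2$ left cells and conjectured that equality holds \cite{Shi11}. He later settled type $\widetilde B_n$ \cite{Shi23}. The general case is a theorem of Xie and Zhou \cite[Theorem~1.1]{XZ26}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:count}
In both $W$ and $\Wa$, the second lowest two-sided cell is a union of exactly $|W_0|/2$ left cells.
\end{theorem}

Xie and Zhou obtain the number by first determining the asymptotic ring $J_\cc$ of the cell $\cc$. They start from the theorem of Bezrukavnikov and Ostrik \cite{BO04}, proved with perverse sheaves on the affine flag variety, which describes $J_\cc$ by a centrally extended finite set. They find the size of this set through the noncommutative Springer resolution \cite{BM13,BDD23}. They then show that the reductive centralizer of $e$ acts trivially on it and that the central extensions split. For the count alone the splitting can be skipped, because left cells correspond to orbits on the finite set. This is the picture behind Lusztig's general formula for the number of left cells; see \cite[Section~2.3]{Hum05} and \cite[Section~5.3]{BH26}. The shortened argument still depends on \cite{BO04} and on the identification of the finite set.

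We use neither of these, and we do not need to determine $J_\cc$. The identity of $J_\cc$ is a sum of idempotents $t_d$, one for each left cell, and $J_\cc$ has a trace $\tau$ with $\tau(t_d)=1$ for all $d$. Thus the number of left cells is $\tau(1)$. One of the idempotents, which we call $p$, belongs to the canonical left cell of Lusztig and Xi \cite{LX88}. We prove the following statement about simple modules.

\begin{theorem}\label{thm:modules}
Let $\cc$ be the second lowest two-sided cell of $W$. Every simple $J_\cc\otimes\C$-module has dimension $|W_0|/2$, and $p$ acts on it with rank one.
\end{theorem}

The factor $1/2$ arises because these modules are induced from one-dimensional modules of a parabolic subalgebra of rank one. Theorem~\ref{thm:modules} says that $1$ and $\frac12|W_0|\,p$ have the same trace on every simple module. A few lines of algebra show that they then have the same value under $\tau$, which is Theorem~\ref{thm:count}.

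Apart from basic facts on cells and algebraic groups, this proof quotes three results. They are the existence of canonical left cells \cite{LX88}, the induction theorem for standard modules \cite{KL87}, and the classification of simple modules by which Lusztig defines $\cc_e$ \cite{Lus89}. Shi's upper bound is not used.

The method also recovers the second main result of Xie and Zhou \cite[Theorem~1.3]{XZ26}. For an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $F_e$ be its centralizer in $G$ and let $R(F_e)$ be the representation ring of $F_e$.

\begin{theorem}\label{thm:matrix}
Let $e$ be a minimal nonzero nilpotent element, $\cc=\cc_e$ and $N=|W_0|/2$. There is a ring isomorphism $J_\cc\simeq\Mat_N(R(F_e))$ which carries the basis $\{t_w:w\in\cc\}$ onto the set of products of a matrix unit and the class of an irreducible representation.
\end{theorem}

For this we quote one more result, Bezrukavnikov's description of the corner $pJ_\cc p$ \cite{Bez04}. We then construct the matrix units by Gauss's lemma. Analogues of Theorem~\ref{thm:matrix} for the lowest cell and for type $\widetilde A$ are due to Xi \cite{Xi90,Xi02}, and Parkinson \cite{Par26} gave an explicit isomorphism in type $\widetilde B_n$.

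Several ideas used here have appeared before. The trace $\tau$ is Lusztig's \cite{Lus03}. Its spectral decomposition, the asymptotic Plancherel formula, was introduced by Guilhot and Parkinson \cite{GP17}, and is applied to the second lowest cell of type $\widetilde B_n$ in \cite{Par26}. Our trace argument is an algebraic substitute for such a formula, in the spirit of the Hattori--Stallings rank. Dawydiak \cite{Daw21,Daw23} studied the ranks of the $t_d$ on simple modules, showed that they equal one for $\mathrm{GL}_n$, and proved that traces of elements of the asymptotic ring vary regularly in families.

Section~\ref{sec:cells} fixes notation, and Section~\ref{sec:trace} contains the trace argument. Section~\ref{sec:modules} describes the simple modules, and Section~\ref{sec:proof} deduces Theorems~\ref{thm:modules} and~\ref{thm:count}. Section~\ref{sec:matrix} is needed only for Theorem~\ref{thm:matrix}.

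\section{Cells and based rings}\label{sec:cells}

Let $S$ be the set of simple reflections of $\Wa$, and put $S_0=S\cap W_0$. Let $\HH$ be the Hecke algebra of $W$ over $\A=\Z[v,v^{-1}]$, with standard basis $\{T_w\}$ and relations $(T_r-v)(T_r+v^{-1})=0$ for $r\in S$. The Hecke algebras of $W_0$ and $\Wa$ are subalgebras $\HH_0\subset\HH_{\mathrm a}\subset\HH$. We use the Kazhdan--Lusztig basis $\{C_w\}$ with $C_r=T_r+v^{-1}$, and write $C_xC_y=\sum_zh_{x,y,z}C_z$. For $r\in S$ one has \cite{KL79}
\begin{equation}\label{eq:descent}
 rw<w\ \Longrightarrow\ C_rC_w=(v+v^{-1})C_w,
 \qquad\quad h_{r,w,z}\ne0\ \Longrightarrow\ rz<z.
\end{equation}
Moreover, the set $\{r\in S:rw<w\}$ is constant on right cells.

Fix a two-sided cell $\cc$ of $W$. Let $a$ be the value of Lusztig's $a$-function on $\cc$, and let $\D\subset\Wa$ be the finite set of distinguished involutions in $\cc$. The set $\cc\cap\Wa$ is a two-sided cell of $\Wa$. Each left cell of $W$ in $\cc$ contains exactly one element of $\D$, and so does each left cell of $\Wa$ in $\cc\cap\Wa$ \cite{Lus87,Lus89}. In both groups, therefore, the number to be computed is $|\D|$.

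The ring $J_\cc$ has a $\Z$-basis $\{t_w:w\in\cc\}$. The coefficient of $t_z$ in $t_xt_y$ is the coefficient of $v^a$ in $h_{x,y,z}$, and it is nonnegative. Put $\JJ=J_\cc\otimes\C$. We recall the following from \cite{Lus87}; see also \cite[Chapters~18 and~20]{Lus03}.

\begin{enumerate}
\item[(J1)] The $t_d$, $d\in\D$, are orthogonal idempotents with sum $1$. The product $t_wt_d$ is $t_w$ if $w\sim_Ld$ and zero otherwise. The product $t_dt_w$ is $t_w$ if $w\sim_Rd$ and zero otherwise.
\item[(J2)] The rule $t_w^*=t_{w^{-1}}$ defines a conjugate-linear anti-involution of $\JJ$. Let $\tau:\JJ\to\C$ be the linear form with $\tau(t_w)=1$ for $w\in\D$ and $\tau(t_w)=0$ otherwise. Then $\tau(t_x^*t_y)=\delta_{x,y}$. In particular $\tau(jj')=\tau(j'j)$, and $\tau(j^*j)$ is the sum of the squared absolute values of the coefficients of $j$.
\item[(J3)] There is a homomorphism of $\A$-algebras $\phi:\HH\to J_\cc\otimes\A$ such that
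\[
 \phi(C_x)t_d=\sum_{z\in\cc}h_{x,d,z}t_z\qquad(x\in W,\ d\in\D).
\]
\end{enumerate}

By \cite[Theorem~1.2]{LX88}, the elements $w\in\cc$ with $wr>w$ for all $r\in S_0$ form a single left cell, called the \emph{canonical} one. Equivalently, there is exactly one $d_0\in\D$ such that $rd_0>d_0$ for all $r\in S_0$. We put $p=t_{d_0}$.

Let $K$ be an algebraic closure of $\C(v)$. A subscript $K$ denotes extension of scalars to $K$. If $E$ is a $\JJ$-module, then $E_K$ is an $\HH_K$-module through $\phi$.

\section{The trace and the canonical left cell}\label{sec:trace}

In this section $\cc$ is any two-sided cell. The first lemma uses a well-known argument of Amitsur \cite{Ami56}.

\begin{lemma}\label{lem:radical}
An element of $\JJ$ which annihilates every simple module is zero.
\end{lemma}

\begin{proof}
Such an element $x$ lies in the Jacobson radical, and so does $y=x^*x$. Since $\JJ$ has countable dimension, the elements $(1-\lambda y)^{-1}$, $\lambda\in\C$, are linearly dependent. Clearing denominators gives a relation $y^k(1+yg(y))=0$ with $g$ a polynomial. The second factor is invertible, so $y$ is nilpotent. By (J2), $j^*j=0$ implies $j=0$. Applying this to the self-adjoint elements $y^{2^i}$, with $i$ decreasing, gives $y=0$. Hence $x=0$.
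\end{proof}

\begin{proposition}\label{prop:trace}
Suppose that all simple $\JJ$-modules have the same finite dimension $N$, and that $p$ has rank one on each of them. Then $|\D|=N$.
\end{proposition}

\begin{proof}
A proper two-sided ideal annihilates some simple module, and $p$ annihilates none. Hence $\JJ p\JJ=\JJ$, and we can write $1=\sum_ix_ipy_i$. Put
\[
 z=\sum_i py_ix_ip.
\]
On a simple module $E$, the element $z$ kills $(1-p)E$ and acts on the line $pE$ by the scalar
\[
 \tr(z,E)=\sum_i\tr(x_ipy_i,E)=\tr(1,E)=N.
\]
By Lemma~\ref{lem:radical}, $z=Np$. Since $\tau$ is also a trace,
\[
 |\D|=\tau(1)=\sum_i\tau(x_ipy_i)=\tau(z)=N\tau(p)=N.\qedhere
\]
\end{proof}

The rank of $p$ can be read off from the finite Hecke algebra. This is a form of the familiar link between canonical left cells and the antispherical module.

\begin{lemma}\label{lem:canonical}
For every $\JJ$-module $E$ one has $\sum_{r\in S_0}C_rE_K=(1-p)E_K$.
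\end{lemma}

\begin{proof}
Let $r\in S_0$. By (J3) and \eqref{eq:descent}, $\phi(C_r)$ is a combination of elements $t_z$ with $rz<z$. No such $z$ lies in the right cell of $d_0$. Thus $p\,\phi(C_r)=0$ by (J1), which proves one inclusion.

Conversely, let $d\in\D$ with $d\ne d_0$, and choose $r\in S_0$ with $rd<d$. Then $\phi(C_r)t_d=(v+v^{-1})t_d$, so $t_dE_K\subset C_rE_K$. These subspaces $t_dE_K$ span $(1-p)E_K$.
\end{proof}

\section{The simple modules for the minimal orbit}\label{sec:modules}

\subsection{Standard modules}
We first state the results that we need from \cite{KL87,Lus89}; see also \cite[Chapter~8]{CG97}. The field $K$ is abstractly isomorphic to $\C$, so the constructions of \cite{KL87} apply to $G(K)$.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, with associated homomorphism $\psi:\SL_2\to G$. For a semisimple element $s\in F_e$, put
\[
 \sigma=s\,\psi(\operatorname{diag}(v,v^{-1}))\in G(K),
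\]
so that $\Ad(\sigma)e=v^2e$. Let $\B_e^\sigma$ be the variety of Borel subalgebras which contain $e$ and are fixed by $\sigma$. Its homology
\[
 M(e,s)=H_*(\B_e^\sigma,K)
\]
is an $\HH_K$-module, which depends only on the $F_e$-conjugacy class of $s$. The centralizer of $(e,\sigma)$ acts on $\B_e^\sigma$. The resulting action of its component group $A(e,s)$ on $M(e,s)$ commutes with $\HH_K$.

\begin{theorem}[{\cite[Theorems~4.2 and~4.8]{Lus89}}]\label{thm:lusztig}
Let $\cc=\cc_e$. The $\HH_K$-modules $E_K$, with $E$ a simple $\JJ$-module, are exactly the nonzero modules
\[
 \iota^*\Hom_{A(e,s)}(\rho,M(e,s)),
\]
where $s\in F_e$ is semisimple and $\rho$ is an irreducible representation of $A(e,s)$.
\end{theorem}

Here $\iota^*$ is the twist by a fixed $\A$-algebra automorphism $\iota$ of $\HH$, which accounts for sign conventions. We only need to know that $\iota$ preserves $\HH_0$ and $\HH_{\mathrm a}$.

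The algebra $\HH$ has the Bernstein basis $\{T_w\Theta_x:w\in W_0,\ x\in P\}$, and the elements with $x\in Q$ span $\HH_{\mathrm a}$. For a standard Levi subgroup $L$, the elements with $w$ in the Weyl group of $L$ span its affine Hecke algebra $\HH_L$. Write $M_L(e,s)$ for the module constructed as above from $L$.

\begin{theorem}[{\cite[Theorem~6.2]{KL87}}]\label{thm:induction}
If $L$ contains $s$ and $\psi(\SL_2)$, then
\[
 M(e,s)\simeq\HH_K\otimes_{\HH_{L,K}}M_L(e,s).
\]
\end{theorem}

This is the tempered case of the induction theorem. The general statement has a positivity hypothesis on the eigenvalues of $\sigma$ on the kernel of $\ad e$ in $\g/\mathfrak p$, where $\mathfrak p$ is the parabolic subalgebra attached to $L$. It holds here because, by $\mathfrak{sl}_2$-theory, these eigenvalues are of the form $cv^k$ with $c\in\C^\times$ and $k\geq0$.

\subsection{The minimal orbit}
From now on $\cc$ is the second lowest cell and $N=|W_0|/2$. Choose a long simple root $\alpha$, with reflection $r_\alpha$, and let $(e,h,f)$ be the corresponding triple, so that $h=\alpha^\vee$. Then $\cc=\cc_e$. Since $\alpha$ is long, the Cauchy--Schwarz inequality shows that $\alpha$ is the only root $\beta$ with $\langle\beta,\alpha^\vee\rangle=2$. Therefore
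\begin{equation}\label{eq:line}
 \{x\in\g:[h,x]=2x\}=\C e.
\end{equation}

Let $L_\alpha$ be the Levi subgroup with roots $\pm\alpha$, let $\HH_\alpha=\HH_{L_\alpha}$, and let $Z_\alpha=\ker\alpha\subset T$ be the center of $L_\alpha$. Only one Borel subalgebra of $\operatorname{Lie}L_\alpha$ contains $e$. Hence, for $s\in Z_\alpha$, the module $K_s=M_{L_\alpha}(e,s)$ is one-dimensional. It is the twist of $K_1$ by the central element $s$. In other words, $T_{r_\alpha}$ acts by a scalar independent of $s$, and $\Theta_x$ acts by $x(s)^{\pm1}$ times a power of $v$ independent of $s$. Put
\[
 I(s)=\HH_K\otimes_{\HH_{\alpha,K}}K_s.
\]

\begin{proposition}\label{prop:induced}
The modules $E_K$, with $E$ a simple $\JJ$-module, are exactly the modules $\iota^*I(s)$ with $s\in Z_\alpha$.
\end{proposition}

\begin{proof}
Let $s\in F_e$ be semisimple. The centralizer $Z_G(h)$ is connected and has $T$ as a maximal torus, so $gsg^{-1}\in T$ for some $g\in Z_G(h)$. By \eqref{eq:line}, $g$ preserves $\C e$. After multiplying $g$ on the left by an element of $T$, we may assume that it fixes $e$. It then fixes $e$ and $h$, and so lies in $F_e$. Thus we may take $s\in T\cap F_e=Z_\alpha$. Theorem~\ref{thm:induction} now gives $M(e,s)\simeq I(s)$.

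By Theorem~\ref{thm:lusztig}, it remains to show that $A(e,s)$ acts trivially on $M(e,s)$. The eigenvalues of $\Ad(s)$ lie in $\C$, so \eqref{eq:line} shows that the $v^2$-eigenspace of $\Ad(\sigma)$ is the line $Ke$. The whole centralizer of $\sigma$ in $G(K)$ therefore preserves this line, and hence acts on $\B_e^\sigma$. This centralizer is connected because $G$ is simply connected \cite[Theorem~8.1]{Ste68}. So it acts trivially on homology, and the same is true of its subgroup fixing $e$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Let $E$ be a simple $\JJ$-module, and write $E_K\simeq\iota^*I(s)$. By the Bernstein basis,
\[
 I(s)\simeq\HH_{0,K}\otimes_{K[T_{r_\alpha}]}K_s
\]
as a module over $\HH_{0,K}$. It has dimension $[W_0:\{1,r_\alpha\}]=N$. It is also cyclic, and its isomorphism class does not depend on $s$. As $\iota$ preserves $\HH_0$, the same holds for $E_K$.

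By Lemma~\ref{lem:canonical}, the rank of $p$ on $E$ is the dimension of $E_K/\sum_{r\in S_0}C_rE_K$. This quotient is a cyclic $\HH_{0,K}$-module on which every $T_r$ acts by $-v^{-1}$. Its dimension is thus $0$ or $1$, and is the same for all $E$. Since $p\ne0$, Lemma~\ref{lem:radical} excludes $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:modules} and Proposition~\ref{prop:trace}, $|\D|=|W_0|/2$. As recalled in Section~\ref{sec:cells}, this is the number of left cells in the second lowest two-sided cell of either group.
\end{proof}

\section{The asymptotic ring as a matrix ring}\label{sec:matrix}

The ring $R=pJ_\cc p$ is spanned by the $t_w$ with $w\in\cc$ of minimal length in $W_0wW_0$. The main result of \cite{Bez04} gives an isomorphism
\begin{equation}\label{eq:corner}
 R\simeq R(F_e)
\end{equation}
which matches these $t_w$ with the irreducible representations. We use it to identify the two rings. To prove Theorem~\ref{thm:matrix}, we must find matrix units among the basis elements of $J_\cc$.

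The ring $J_\cc$ is graded by $W/\Wa$. Its part of degree zero, denoted $J'$, is spanned by the $t_w$ with $w\in\cc\cap\Wa$.

\begin{lemma}\label{lem:constant}
An idempotent of $J'\otimes\C$ has the same rank on all simple $\JJ$-modules. Each $t_d$, $d\in\D$, has rank one.
\end{lemma}

\begin{proof}
Let $w\in\cc\cap\Wa$ and $E_K\simeq\iota^*I(s)$. By (J3), the coefficient of $v^a$ in $\phi(C_w)$ is $\sum_dt_wt_d=t_w$. Hence $\tr(t_w,E)$ is the coefficient of $v^a$ in $\tr(\iota(C_w),I(s))$. Since $\iota(C_w)\in\HH_{\mathrm a}$, this coefficient is a fixed linear combination of the numbers $x(s)$, $x\in Q$. So it is a regular function on the image $\Hom(Q/\Z\alpha,\C^\times)$ of $Z_\alpha$ in the adjoint torus. This image is connected because $\alpha$ belongs to a basis of $Q$. The trace of an idempotent is then an integer-valued regular function on a connected variety, and is constant.

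The $N$ idempotents $t_d$ have positive ranks by Lemma~\ref{lem:radical}. These ranks add up to $N$, so each is one.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $X$ be the character group of $F_e$. Then $R$ is a polynomial ring over $\Z[X]$. The group $X$ is infinite cyclic if $G$ has type $A_n$ with $n\geq2$, of order two if $G$ has type $C_n$ with $n\geq1$, and trivial otherwise.
\end{lemma}

\begin{proof}
Conjugate $e$ to a root vector for the highest root $\theta$. Then $L=Z_G(h)$ is the standard Levi subgroup whose simple roots $\alpha_i$, $i\in I$, are those orthogonal to $\theta$. By \eqref{eq:line}, $L$ acts on $\C e$ by a character, again denoted $\theta$, whose kernel is $F_e$. Let $\omega_i$ be the fundamental weights. Highest weight theory shows that $R(L)$ is a polynomial ring over $\Z[X_L]$, where $X_L=\bigoplus_{j\notin I}\Z\omega_j$ is the character group of $L$. The variables are the irreducible representations with highest weights $\omega_i$, $i\in I$.

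Now $L=F_e\,\theta^\vee(\Gm)$, and the second factor is central. Thus the irreducible representations of $F_e$ are the restrictions of those of $L$, and two restrictions agree exactly when the representations differ by a power of $\theta$. It follows that $R(F_e)=R(L)/(\theta-1)$ and $X=X_L/\Z\theta$. Finally, $j\notin I$ if and only if $\omega_j$ occurs in $\theta$. In the three cases, $\theta$ is $\omega_1+\omega_n$, $2\omega_1$, and a fundamental weight.
\end{proof}

\begin{proposition}\label{prop:units}
For each $d\in\D$ there is a basis element $u_d\in t_dJ_\cc p$ with $u_d^*u_d=p$ and $u_du_d^*=t_d$.
\end{proposition}

\begin{proof}
If $G$ is not of type $C$, put $R'=R$ and $U=t_dJ_\cc p$. In type $C$, put $R'=pJ'p$ and $U=t_dJ'p$. In that case $W/\Wa$ has order two, and the nontrivial element $\varepsilon\in X$ is odd. Indeed, if it were even, Lemma~\ref{lem:constant} would give both idempotents $(p\pm\varepsilon)/2$ positive rank on every simple module, whereas their sum has rank one. Consequently
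\[
 R=R'\oplus R'\varepsilon,\qquad R'\simeq R/(\varepsilon-p),\qquad t_dJ_\cc p=U\oplus U\varepsilon.
\]
In every type, $R'$ is therefore a polynomial ring over $\Z$ or over $\Z[\xi,\xi^{-1}]$, where $\xi^*=\xi^{-1}$. In particular it is a unique factorization domain. Both $R'$ and $U$ are spanned by basis elements of $J_\cc$.

Since $t_d$ annihilates no simple module, $p\in p\JJ t_d\JJ p$. So the elements $m^*n$, with $m,n\in U$, generate the unit ideal of $R\otimes\C$. They also generate the unit ideal of $R'\otimes\C$, as one sees in type $C$ by taking even parts.

Fix $y\ne0$ in $U$. For $n\in U$, the identity $ny^*y=yy^*n$ holds on every simple module $E$, because $pE$ and $t_dE$ are lines. By Lemma~\ref{lem:radical} it holds in $J_\cc$. Hence
\[
 (m^*n)(y^*y)=(y^*m)^*(y^*n)\qquad(m,n\in U).
\]
Let $g$ be a greatest common divisor of the elements of $y^*U\subset R'$, and define an $R'$-linear map $\pi:U\to R'$ by $\pi(m)=y^*m/g$. Then
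\[
 m^*n=c\,\pi(m)^*\pi(n),\qquad c=g^*g/y^*y.
\]
The products $\pi(m)^*\pi(n)$ have no common prime factor, so the fraction $c$ lies in $R'$. It divides all $m^*n$, so it is a unit in $R'\otimes\C$. As $c^*=c$, it must be an integer.

For a basis element $t_x\in U$, property (J2) gives
\[
 1=\tau(t_x^*t_x)=c\,\tau\bigl(\pi(t_x)^*\pi(t_x)\bigr).
\]
The last factor is the sum of the squares of the coefficients of $\pi(t_x)$. Thus $c=1$, and $\pi(t_x)$ is a basis element of $R'$ up to sign. So $\pi(U)$ is a nonzero ideal spanned by basis elements. If $b$ is one of them, then $p$ occurs in $b^*b\in\pi(U)$. Hence $\pi(u_d)=\pm p$ for some basis element $u_d\in U$, and $u_d^*u_d=p$. On a simple module $E$, the elements $u_d$ and $u_d^*$ are then inverse maps between the lines $pE$ and $t_dE$. Lemma~\ref{lem:radical} gives $u_du_d^*=t_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
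Index rows and columns by $\D$, which has $N$ elements. By Proposition~\ref{prop:units}, the map
\[
 \Mat_N(R)\longrightarrow J_\cc,\qquad (b_{dd'})\longmapsto\sum_{d,d'}u_d\,b_{dd'}\,u_{d'}^*
\]
is a ring isomorphism, with inverse $j\mapsto(u_d^*ju_{d'})$. Let $b$ be a basis element of $R$. Then $j=u_dbu_{d'}^*$ has nonnegative integer coefficients, and $\tau(j^*j)=\tau(b^*b)=1$. Hence $j$ is a basis element of $J_\cc$. The isomorphism thus sends a basis into a basis, and so onto it. Together with \eqref{eq:corner}, this proves the theorem.
\end{proof}

\end{document}
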